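\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}

\title[Limits with twisted Ricci lower bound]{Gromov-Hausdorff limits of K\"ahler manifolds with twisted Ricci curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
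Consider noncollapsed compact K\"ahler manifolds $(M_i^n,\omega_i)$ with $\Ric(\omega_i)+\sqrt{-1}\partial\overline\partial f_i\geq-\omega_i$, where the functions $f_i$ share a modulus of continuity $\sigma$. If $\sigma$ satisfies the Dini condition, we prove that every pointed Gromov-Hausdorff limit is homeomorphic to a normal complex analytic space. For every other modulus this fails in each dimension $n\geq2$.
\end{abstract}
\maketitle

\section{\bf Introduction}

We study the curvature assumptions that force a Gromov-Hausdorff limit of K\"ahler manifolds to be a complex space. Liu \cite{L} proved that a noncollapsed limit with bisectional curvature bounded below is homeomorphic to a normal complex analytic space, and Lee-Tam \cite{LeT} later showed that it is a complex manifold. For polarized manifolds, Donaldson-Sun \cite{DS} treated two-sided Ricci bounds and Liu-Sz\'ekelyhidi \cite{LS} treated lower Ricci bounds. The strongest result so far is the recent theorem of Dai-Liu \cite{DL}, which needs a lower Ricci bound but no polarization.

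A lower Ricci bound restricts two derivatives of the volume form. We show that the volume form may be multiplied by a function with no control on any derivative, and we determine exactly how continuous this function has to be.

\begin{definition}
A modulus is a continuous, concave, nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(0)=0$. It is called Dini if $\int_0^1\sigma(r)\frac{dr}{r}<\infty$. Let $\cK(n,\sigma)$ be the class of compact connected K\"ahler manifolds $(M^n,\omega)$ that admit a smooth real function $f$ with
\begin{equation}\label{hyp}
\Ric(\omega)+\sqrt{-1}\partial\overline\partial f\geq-\omega,\qquad |f(x)-f(y)|\leq\sigma(d(x,y))\quad(x,y\in M).
\end{equation}
Here $d$ is the distance of $\omega$.
\end{definition}

\begin{theorem}\label{thm1}
Let $n\geq2$ and let $\sigma$ be a modulus. The following are equivalent.
\begin{enumerate}
\item $\sigma$ is Dini.
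\item Every pointed Gromov-Hausdorff limit of a sequence $(M_i,\omega_i,p_i)$ in $\cK(n,\sigma)$ with $\inf_i\vol(B(p_i,1))>0$ is homeomorphic to a normal complex analytic space.
\end{enumerate}
When $\sigma$ is Dini, every sequence as in \textup{(2)} has a convergent subsequence.
\end{theorem}

\begin{remark}
Taking $f=0$ gives the theorems of \cite{L} and \cite{DL} for compact $M_i$. Every H\"older modulus is allowed, and no integral norm of the Ricci curvature is assumed to be bounded. As far as we know, the result is new even for Lipschitz $f$. Condition (\ref{hyp}) sees only the $J$-invariant part of the Hessian of $f$. Thus the comparison theory of the Bakry-\'Emery tensor \cite{WW} does not apply, and precompactness is part of what must be proved.
\end{remark}

\begin{remark}
There is no diameter bound, so the limit may be noncompact. However, \cite{L} and \cite{DL} also allow complete noncompact $M_i$, and we have not proved theorem \ref{thm1} in that generality. We use compactness to solve two Monge-Amp\`ere equations and to estimate their solutions globally.
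\end{remark}

The implication $(1)\Rightarrow(2)$ comes from the following statement about a single manifold. It replaces $\omega$ by a metric with a true Ricci lower bound, without changing the topology of any limit.

\begin{theorem}\label{thm2}
Let $\sigma$ be Dini. There is $r_0=r_0(n,\sigma)>0$ such that each $(M,\omega)\in\cK(n,\sigma)$ carries a K\"ahler metric $\tilde\omega\in[\omega]$, with distance $\tilde d$, satisfying
$$\Ric(\tilde\omega)\geq-r_0^{-2}\tilde\omega,\quad \tfrac13\omega^n\leq\tilde\omega^n\leq3\omega^n,\quad \tilde d\leq3d+r_0,\quad d\leq3\tilde d+r_0.$$
Suppose also that $\vol(B(p,1))\geq v>0$, and let $L>0$. Then there is $C=C(n,\sigma,v,L)$ such that for $y\in B(p,L)$, $x\in M$ and $0<s\leq r_0$,
\begin{equation}\label{modulus}
\min\{d(x,y),\tilde d(x,y)\}<e^{-C/s^2}\quad\Longrightarrow\quad\max\{d(x,y),\tilde d(x,y)\}\leq4s.
\end{equation}
\end{theorem}

\begin{cor}\label{cor1}
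Let $\sigma$ be Dini. The limits in theorem \ref{thm1} are locally contractible. The manifolds in $\cK(n,\sigma)$ with diameter at most $D$ and volume at least $v>0$ fall into finitely many complex deformation classes.
\end{cor}

\begin{remark}
By Perelman's estimates \cite{ST}, the time slices of a normalized K\"ahler-Ricci flow on a Fano manifold are noncollapsed and satisfy (\ref{hyp}) with $\sigma(r)=Cr$. That their limits are normal varieties is known from Chen-Wang \cite{CW}; see also Bamler \cite{B1}. Theorem \ref{thm1} produces the complex analytic limit from these two properties of the slices alone.
\end{remark}

The proof of theorem \ref{thm2} has three steps. First we run a twisted K\"ahler-Ricci flow (compare \cite{CS}), which makes $f$ Lipschitz. We compare distances and volumes by solving the heat equation along the flow in both time directions. The errors on each dyadic scale $r$ are linear in $\sigma(r)$, which is why the Dini condition suffices. Next we remove the Lipschitz twist by an equation of Aubin-Yau type, as in the continuity method of La Nave-Tian \cite{LT}. This gives a metric with Ricci lower bound at every small scale. Finally we compare different scales by functions with logarithmic poles.

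The complex analytic input is the work of Dai-Liu, which we use as stated in theorem \ref{thmDL}. The estimate for Laplacians in section 3 follows an idea of Bamler-Zhang \cite{BZ}. Kato type bounds for the Hessian of a Ricci potential appear in Tian-Zhang \cite{TZ}. Section 4 adapts the heat kernel Poincar\'e inequality of Hein-Naber \cite{HN} and Bamler's comparison of entropy with volume \cite{B2}. The examples are K\"ahler analogues of the collapsing curves of Lee-Naber-Neumayer \cite{LNN}. On a fixed manifold, regularity for the Monge-Amp\`ere equation and stability of the distance are studied in \cite{LWZ} and \cite{GSS}. Here the manifold varies and there is no background metric.

Section 2 recalls known results. Sections 3 and 4 contain the estimates along the flow. The metrics with Ricci lower bound are built in section 5, and theorem \ref{thm2} is proved in section 6. Section 7 gives the examples, and section 8 assembles the proof of theorem \ref{thm1}.

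We end with notation. Write $\omega=\sqrt{-1}g_{\alpha\overline\beta}dz^\alpha\wedge d\overline z^\beta$ and $\HH u=\sqrt{-1}\partial\overline\partial u$. We take $2\omega(\cdot,J\cdot)$ as the Riemannian metric. Then the Laplace-Beltrami operator is $\Delta u=g^{\alpha\overline\beta}u_{\alpha\overline\beta}$, and $|\nabla u|^2=g^{\alpha\overline\beta}u_\alpha u_{\overline\beta}$ for real $u$. In a unitary frame, put $|\HH u|^2=\sum|u_{\alpha\overline\beta}|^2$, and $\theta(u)=\theta_{\alpha\overline\beta}u_{\overline\alpha}u_\beta$ for a real $(1,1)$ form $\theta$. The sup norm is $\|\cdot\|$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $n$ and may vary between lines. Gradient estimates are applied to Lipschitz data by smooth approximation.

\section{Preliminary results}

With our conventions, $(\Delta u)^2\leq n|\HH u|^2\leq2n|\nabla^2u|^2$, and the Bochner formula reads
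\begin{equation}\label{bochner}
\Delta|\nabla u|^2=2|\nabla^2u|^2+2\langle\nabla\Delta u,\nabla u\rangle+\Ric(u).
\end{equation}
If $\partial_t\omega=\HH\psi$ and $u$ is independent of $t$, then
\begin{equation}\label{variation}
\partial_t|\nabla u|^2=-(\HH\psi)(u),\qquad\partial_t\Delta u=-\langle\HH\psi,\HH u\rangle,\qquad\partial_t\,dV=\Delta\psi\,dV.
\end{equation}

The following is theorem 1.1 (with $\eta=\frac14$), theorem 1.6 and theorem 1.8 of \cite{DL}.
\begin{theorem}[Dai-Liu]\label{thmDL}
\begin{enumerate}
\item Given $n$ and $v>0$, there are $0<b<\frac14$, $\delta,c>0$ and $N$ as follows. Let $B(y,1)$ be a relatively compact ball in a K\"ahler $n$-fold, with $\Ric\geq-\omega$ and volume at least $v$. Suppose it is $\delta$-close, in the pointed Gromov-Hausdorff sense, to the unit ball at the vertex of a metric cone. Then there is a holomorphic map $F:B(y,2b)\to\mathbb C^N$ of generic rank $n$ with $F(y)=0$ and $|F|\leq1$, such that $|F(x)-F(x')|\geq c$ whenever $x,x'\in\overline{B(y,b)}$ and $d(x,x')\geq b/4$.
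\item A pointed limit of complete K\"ahler $n$-folds with a uniform lower Ricci bound and $\vol(B(p_i,1))\geq v>0$ is homeomorphic to a normal complex analytic space.
\item Compact K\"ahler $n$-folds with $\Ric\geq-\omega$, diameter at most $D$ and volume at least $v>0$ fall into finitely many complex deformation classes.
\end{enumerate}
\end{theorem}

Next let $M$ be compact with $\Ric\geq-2\omega$, so that its Riemannian Ricci curvature is at least $-1$. Put $P_a=e^{a\Delta}$ and $R=(1-\Delta)^{-1}=\int_0^\infty e^{-a}P_a\,da$. The local Poincar\'e inequalities \cite{BGL} say that
\begin{equation}\label{poincare}
2ae^{-2a}|\nabla P_aF|^2\leq P_a(F^2)-(P_aF)^2\leq2ae^{2a}P_a|\nabla F|^2.
\end{equation}
Laplacian comparison gives $\Delta d(x,\cdot)^2\leq C(1+d(x,\cdot))$. Hence
\begin{equation}\label{moment}
P_a\big(d(x,\cdot)^2\big)(x)\leq C(a+a^2),\qquad R\big(d(x,\cdot)\big)(x)\leq C.
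\end{equation}
By Li-Yau \cite{LY}, the heat kernel $p$ satisfies $|\nabla p|^2/p-2\partial_ap\leq C(1+a^{-1})p$. Since $\int\partial_ap=0$, both $\int|\nabla p|^2/p$ and $\int|\partial_ap|$ are at most $C(1+a^{-1})$. Together with (\ref{poincare}), this gives for $0<a\leq1$
\begin{equation}\label{smoothing}
\|\nabla P_aF\|\leq\frac{C\|F\|}{\sqrt a},\qquad\|\Delta P_aF\|\leq\frac{C\|F\|}{a},\qquad\|P_a\dv X\|\leq\frac{C\|X\|}{\sqrt a}.
\end{equation}
Integrating in $a$, and using $\Delta R=R-1$, we get
\begin{equation}\label{resolvent}
\|\nabla RF\|+\|\Delta RF\|\leq C\|F\|,\qquad\|R\dv X\|\leq C\|X\|.
\end{equation}

\section{Heat flows along the twisted K\"ahler-Ricci flow}

In sections 3--6, $\sigma$ is Dini and $(M,\omega,f)$ satisfies (\ref{hyp}). Replacing $\sigma(r)$ by $\sigma(r)+r$, we assume $\sigma(r)\geq r$. Set
$$\epsilon(t)=\sigma(\sqrt t),\qquad E(t)=\int_0^t\epsilon(s)\frac{ds}{s}.$$
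By concavity, $\epsilon(4t)\leq2\epsilon(t)$, $\sqrt t\leq\epsilon(t)\leq E(t)$ and $\sum_{j\geq0}\epsilon(2^{-j}t)\leq CE(t)$. Fix $T=T(n,\sigma)>0$ so that $E(T)$ is less than a small constant depending on $n$. All times below lie in $[0,T]$.

The equation
$$\partial_t\varphi_t=\log\frac{(\omega+\HH\varphi_t)^n}{\omega^n}+f-\varphi_t,\qquad\varphi_0=0$$
has a smooth solution for all time \cite{Ca}. Let $\omega_t=\omega+\HH\varphi_t$, with distance $d_t$. Put $h=\partial_t\varphi_t$ and $\Box=\partial_t-\Delta$, where operators and norms are those of $\omega_t$. Then $h(0)=f$, and
\begin{equation}\label{flow}
\partial_t\omega_t=\HH h,\qquad\Box h=-h,\qquad\Ric(\omega_t)+\HH h+\omega_t=\Ric(\omega)+\HH f+\omega\geq0.
\end{equation}
For $s\leq t$, let $\cP_{t,s}$ be the solution operator of $\Box u=0$ from time $s$ to time $t$. Let $\cQ_{s,t}$ be the solution operator of $(\partial_\tau+\Delta)u=0$ from time $t$ back to time $s$. Both are positive and preserve constants.

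\begin{lemma}\label{lm1}
At time $t>0$ we have
$$|\nabla h|\leq\frac{C\epsilon(t)}{\sqrt t},\qquad|\Delta h|\leq\frac{C\epsilon(t)}{t},\qquad|h-e^{-t}f|\leq C\epsilon(t).$$
If $F$ is $1$-Lipschitz for $d$, then $|\nabla\cP_{t,0}F|\leq2$ and $|\cP_{t,0}F-F|\leq C\sqrt t$.
\end{lemma}
\begin{proof}
Let $\Box u=0$. By (\ref{bochner}), (\ref{variation}) and (\ref{flow}),
\begin{equation}\label{fwd}
\Box|\nabla u|^2\leq-|\HH u|^2+|\nabla u|^2,\qquad\Box\Delta u=-\langle\HH h,\HH u\rangle.
\end{equation}
The maximum principle for $e^{-t}|\nabla u|^2$ and for $t|\nabla u|^2+u^2$ gives
$$\|\nabla u(t)\|\leq2\|\nabla u(0)\|,\qquad\|\nabla u(t)\|\leq t^{-1/2}\|u(0)\|.$$
Given $t$, put $r=\sqrt t$ and $f_1(x)=\inf_y\{f(y)+\frac{\sigma(r)}{r}d(x,y)\}$. Then $f_1$ is $\frac{\sigma(r)}r$-Lipschitz, and $0\leq f-f_1\leq\sigma(r)$ by concavity. As $e^th=\cP_{t,0}f_1+\cP_{t,0}(f-f_1)$, the bound on $\nabla h$ follows.

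Suppose now that $|\nabla u|\leq L$ on $[t/2,t]$. Duhamel's formula and (\ref{fwd}) give
$$\int_{t/2}^t\cP_{t,\tau}|\HH u|^2d\tau\leq CL^2.$$
Applied to $e^th$, this gives $\int_{t/2}^t\cP_{t,\tau}|\HH h|^2d\tau\leq C/t$. For each $s\in[t/2,t]$,
$$|\Delta u(t)|\leq\cP_{t,s}|\Delta u(s)|+\int_{t/2}^t\cP_{t,\tau}\big(|\HH h||\HH u|\big)d\tau.$$
Averaging over $s$ and using Cauchy-Schwarz, we find $|\Delta u(t)|\leq CL/\sqrt t$. For $u=e^th$ this is the bound on $\Delta h$. For $u=\cP_{t,0}F$, integration in $t$ gives $|u-F|\leq C\sqrt t$. Applying this last estimate to a multiple of $f_1$, we get $|e^th-f|\leq C\epsilon(t)$.
\end{proof}

Put $b(t)=\|\Delta h(t)\|$. By the choice of $T$, we have $\int_0^Tb\leq CE(T)\leq\log2$. In particular,
\begin{equation}\label{vol}
\tfrac12dV_0\leq dV_t\leq2dV_0.
\end{equation}
Fix $(x,s)$. Let $K>0$ solve $\Box K=0$ for $t>s$, with $K\,dV_t\to\delta_x$ as $t\to s$. For every smooth function $B$ on spacetime,
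\begin{equation}\label{dual}
\frac{d}{dt}\int BK\,dV_t=\int\big((\partial_t+\Delta)B+B\Delta h\big)K\,dV_t.
\end{equation}
Taking for $B$ a backward solution, we see that for $F\geq0$,
\begin{equation}\label{compare}
\tfrac12\cQ_{s,t}F(x)\leq\int FK\,dV_t\leq2\cQ_{s,t}F(x).
\end{equation}
Thus $m(t)=\int K\,dV_t$ lies in $[\frac12,2]$. Define $I(t)=\frac1m\int|\nabla\log K|^2K\,dV_t$.

\begin{lemma}\label{lm2}
We have $I(t)\leq C/(t-s)$. If $s=0$, then $I(t)\leq\frac nt(1+C\epsilon(t))$.
\end{lemma}
\begin{proof}
Let $\ell=\log K$, so that $\Box\ell=|\nabla\ell|^2$. By (\ref{bochner}) and (\ref{flow}),
$$\Box(K|\nabla\ell|^2)=-K\big(2|\nabla^2\ell|^2+(\Ric+\HH h)(\ell)\big)\leq-\tfrac1nK(\Delta\ell)^2+K|\nabla\ell|^2.$$
Since $\int K\Delta\ell=-mI$, we have $\int K(\Delta\ell)^2\geq mI^2$. Also $|m'|\leq bm$. Hence $I'\leq-I^2/n+(1+2b)I$, and by ODE comparison
$$\frac1{I(t)}\geq\frac1n\int_s^t\exp\Big(-\int_\tau^t(1+2b)\Big)d\tau.$$
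This proves the first bound. For $s=0$, use $e^{-a}\geq1-a$ and
$$\int_0^t\int_\tau^t(1+2b)\,d\tau=\int_0^t\tau(1+2b(\tau))\,d\tau\leq Ct\epsilon(t).\qedhere$$
\end{proof}

The sign in (\ref{flow}) helps only the forward equation. For the backward equation we need the next estimate.

\begin{lemma}\label{lm3}
If $0<s\leq t\leq2s$, then
\begin{equation}\label{kato2}
\int_s^t\cQ_{s,\tau}|\HH h|^2d\tau\leq\frac{C\epsilon(s)^2}{s}.
\end{equation}
For all $0\leq s\leq t$, the function $W=1+2|\HH h|$ satisfies
\begin{equation}\label{kato}
\int_s^t\cQ_{s,\tau}W\,d\tau\leq\frac12.
\end{equation}
\end{lemma}
\begin{proof}
Let $B=|\nabla h|^2$. By (\ref{bochner}), (\ref{variation}) and (\ref{flow}),
\begin{align*}
(\partial_\tau+\Delta)B&\geq|\HH h|^2-2|\HH h|B-3B+4\langle\nabla\Delta h,\nabla h\rangle\\
&\geq\tfrac12|\HH h|^2-2B^2-3B+4\langle\nabla\Delta h,\nabla h\rangle.
\end{align*}
On $[s,t]$ we have $|\nabla h|\leq a_1=C\epsilon(s)/\sqrt s$ and $|\Delta h|\leq a_2=C\epsilon(s)/s$. Take $K$ based at $(x,s)$. By lemma \ref{lm2}, $\int|\nabla K|\,dV_\tau\leq C(\tau-s)^{-1/2}$. Therefore
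$$\Big|\int\langle\nabla\Delta h,\nabla h\rangle K\Big|=\Big|\int(\Delta h)^2K+\Delta h\langle\nabla h,\nabla K\rangle\Big|\leq Ca_2^2+\frac{Ca_1a_2}{\sqrt{\tau-s}}.$$
Integrating (\ref{dual}) over $[s,t]$, we obtain
$$\int_s^t\!\int|\HH h|^2K\leq C\big(a_1^2+s(a_1^4+a_1^2+a_1^2a_2+a_2^2)+a_1a_2\sqrt s\big)\leq\frac{C\epsilon(s)^2}{s}.$$
Now (\ref{kato2}) follows from (\ref{compare}). By Cauchy-Schwarz, $\int_s^t\cQ_{s,\tau}|\HH h|\,d\tau\leq C\epsilon(s)$ when $t\leq2s$. Cut a general interval at the times $2^{-j}T$ and use $\cQ_{s,\tau}=\cQ_{s,s'}\cQ_{s',\tau}$. This bounds the left side of (\ref{kato}) by $T+C\sum_j\epsilon(2^{-j}T)\leq CE(T)\leq\frac12$.
\end{proof}

\begin{lemma}\label{lm4}
Let $u(s)=\cQ_{s,t}F$. Then
\begin{equation}\label{bwd}
|\nabla u(s)|^2\leq2\cQ_{s,t}|\nabla F|^2.
\end{equation}
If $F$ is $1$-Lipschitz for $d_t$, then $|\cQ_{0,t}F-F|\leq C\sqrt t$.
\end{lemma}
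\begin{proof}
The function $w=|\nabla u|^2$ satisfies
\begin{equation}\label{bwd2}
(\partial_s+\Delta)w=2|\nabla^2u|^2+(\Ric-\HH h)(u)\geq2|\nabla^2u|^2-Ww.
\end{equation}
Solve $(\partial_s+\Delta)Z=-WZ$ with $Z(t)=1$. Then $Z(s)=1+\int_s^t\cQ_{s,\tau}(WZ)\,d\tau$, so (\ref{kato}) gives $1\leq Z\leq2$ (Khasminskii's argument). Using $|\nabla w|\leq2|\nabla u||\nabla^2u|$, we compute
$$(\partial_s+\Delta)\frac wZ\geq\frac2Z\Big(|\nabla^2u|-\frac{|\nabla u||\nabla Z|}{Z}\Big)^2\geq0.$$
The maximum principle proves (\ref{bwd}).

Let $|\nabla F|\leq1$. Then $w\leq2$, and (\ref{bwd2}) and (\ref{kato}) give $\int_s^t\cQ_{s,\tau}|\HH u|^2d\tau\leq C$. Also $(\partial_s+\Delta)\Delta u=-\langle\HH h,\HH u\rangle$. Let $0<s<t$ and $\theta=\min(s,t-s)$. For $s'\in[s,s+\theta]$,
$$|\Delta u(s)|\leq\cQ_{s,s'}|\Delta u(s')|+\int_s^{s+\theta}\cQ_{s,\tau}\big(|\HH h||\HH u|\big)d\tau.$$
Average over $s'$ and use (\ref{kato2}). We get $|\partial_su|=|\Delta u|\leq C\theta^{-1/2}$, whose integral over $[0,t]$ is at most $C\sqrt t$.
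\end{proof}

\begin{prop}\label{prop1}
For $t\leq T$, we have $d\leq2d_t+C\sqrt t$ and $d_t\leq2d+C\sqrt t$.
\end{prop}
\begin{proof}
By lemma \ref{lm1}, $d(x,\cdot)$ is within $C\sqrt t$ of a function that is $2$-Lipschitz for $d_t$. By lemma \ref{lm4}, $d_t(x,\cdot)$ is within $C\sqrt t$ of a function that is $2$-Lipschitz for $d$.
\end{proof}

\section{Volume comparison}

The result of this section needs no lower bound on the volume. Balls and volumes without a subscript refer to $\omega$.

\begin{prop}\label{prop2}
For $x\in M$ and $0<r\leq r'\leq\sqrt T/16$,
$$\frac{\vol(B(x,r'))}{r'^{2n}}\leq C\,\frac{\vol(B(x,r))}{r^{2n}}.$$
\end{prop}
\begin{proof}
Take $K$ based at $(x,0)$. Set $\rho=K/m$ and $S(t)=-\int\rho\log\rho\,dV_t$. Define a probability measure $\nu_t$ by $\int F\,d\nu_t=\cQ_{0,t}F(x)$. By (\ref{compare}), $\frac14\nu_t\leq\rho\,dV_t\leq4\nu_t$. For $u(s)=\cQ_{s,t}F$ we have
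$$\cQ_{0,t}(F^2)-(\cQ_{0,t}F)^2=2\int_0^t\cQ_{0,s}|\nabla u(s)|^2ds.$$
Using (\ref{bwd}) on $[0,s]$ and on $[s,t]$, we obtain
\begin{equation}\label{var}
t|\nabla\cQ_{0,t}F|^2\leq\cQ_{0,t}(F^2)-(\cQ_{0,t}F)^2\leq4t\,\cQ_{0,t}|\nabla F|^2.
\end{equation}
The variance is the least mean square distance to a constant. Thus (\ref{var}) for $F=\log\rho$ and lemma \ref{lm2} give
\begin{equation}\label{var2}
\int(\log\rho+S)^2\rho\,dV_t\leq64\,tI(t)\leq C.
\end{equation}
A direct computation shows that $S'=I-\int\Delta h\,(\log\rho+S-1)\rho\,dV_t$. By lemmas \ref{lm1} and \ref{lm2} and (\ref{var2}), $S'\leq\frac nt+\frac{C\epsilon(t)}{t}$. Hence
\begin{equation}\label{entropy}
S(t)-S(s)\leq n\log\frac ts+C\qquad(0<s\leq t\leq T).
\end{equation}

It remains to compare $e^S$ with volumes. By (\ref{var2}), the set $A=\{|\log\rho+S|\leq C\}$ has $\rho\,dV_t$-measure at least $\frac34$ for a suitable $C$. Lemma \ref{lm4} and proposition \ref{prop1} give $\int d(x,\cdot)\,d\nu_t\leq C\sqrt t$. So there is $C_1=C_1(n)\geq1$ such that $B(x,C_1\sqrt t)$ also has measure at least $\frac34$. The intersection of the two sets has measure at least $\frac12$, and $\rho\leq Ce^{-S}$ on it. By (\ref{vol}),
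\begin{equation}\label{low}
\vol(B(x,C_1\sqrt t))\geq ce^{S(t)}.
\end{equation}
On the other hand, $\rho\geq ce^{-S}$ on $A$, so $\vol_t(A)\leq Ce^S$. Let $u(s)=\cQ_{s,t}1_A$. Then $u(x,0)=\nu_t(A)\geq\frac3{16}$, and $|\nabla u(0)|\leq t^{-1/2}$ by (\ref{var}). Thus $u(0)\geq\frac18$ on $B(x,\sqrt t/16)$. As $\frac{d}{ds}\int u\,dV_s=\int u\Delta h\,dV_s$, we have $\int u(0)\,dV_0\leq2\vol_t(A)$. Therefore
\begin{equation}\label{up}
\vol(B(x,\sqrt t/16))\leq Ce^{S(t)}.
\end{equation}
Combine (\ref{entropy}), (\ref{low}) and (\ref{up}) with $s=(r/C_1)^2$ and $t=(16r')^2$.
\end{proof}

In particular, the volume is doubling below a fixed scale. The usual chaining and covering argument then shows the following. If $\vol(B(p,1))\geq v$, then
\begin{equation}\label{noncollapse}
\vol(B(y,r))\geq c(n,\sigma,v,L)\,r^{2n}\qquad\big(y\in B(p,L),\ 0<r\leq\sqrt T/16\big).
\end{equation}

\section{Construction of metrics with Ricci curvature lower bound}

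We start with a stability lemma for distances. It is independent of the volume, and of any bound for $\HH\psi$.

\begin{lemma}\label{lm5}
Let $\gamma_\lambda$, $0\leq\lambda\leq1$, be a smooth family of K\"ahler metrics on a compact manifold, with distances $D_\lambda$. Assume $\Ric(\gamma_\lambda)\geq-2\gamma_\lambda$ and $\partial_\lambda\gamma_\lambda=\HH\psi_\lambda$, where $|\nabla\psi_\lambda|+|\Delta\psi_\lambda|\leq\eta\leq c(n)$ with respect to $\gamma_\lambda$. Then
$$|D_1-D_0|\leq C\eta^{1/20}\big(1+\min(D_0,D_1)\big).$$
\end{lemma}
\begin{proof}
Let $\Delta_\lambda$, $P^\lambda_a$ and $R_\lambda$ be the operators of section 2 for $\gamma_\lambda$. By (\ref{bochner}), every smooth $u$ satisfies
$$|\HH u|^2\leq\Delta|\nabla u|^2+2|\nabla u|^2-2\dv(\Delta u\,\nabla u)+2(\Delta u)^2.$$
Apply $R_\lambda$ and use (\ref{resolvent}). We get $R_\lambda|\HH u|^2\leq C(\|\nabla u\|+\|\Delta u\|)^2$. By (\ref{variation}),
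$$\partial_\lambda R_\lambda F=-R_\lambda\langle\HH\psi_\lambda,\HH R_\lambda F\rangle.$$
Cauchy-Schwarz and (\ref{resolvent}) bound the right side by $C\eta\|F\|$. Hence
\begin{equation}\label{Rdiff}
\|R_1F-R_0F\|\leq C\eta\|F\|.
\end{equation}

We pass from resolvents to semigroups as in the Trotter-Kato theorem. Fix $x$ and let $\chi=\min(D_0(x,\cdot),2)$. Let $F$ be $\chi$ or $\chi^2$. For $0<\delta<1$, put
$$U(a)=P^0_{a+\delta}F,\qquad\tilde U(a)=R_1(1-\Delta_0)U(a).$$
By (\ref{moment}) and (\ref{smoothing}), $\|U(0)-F\|\leq C\sqrt\delta$ and $\|(1-\Delta_0)^jU\|\leq C\delta^{-j}$ for $j=1,2$. Moreover,
$$\tilde U-U=(R_1-R_0)(1-\Delta_0)U,\qquad(\partial_a-\Delta_1)\tilde U=(R_0-R_1)(1-\Delta_0)^2U.$$
Take $\delta=\eta^{2/5}$. For $\tau\leq1$, (\ref{Rdiff}) and the maximum principle give
$$\|P^1_\tau F-P^0_\tau F\|\leq C(\sqrt\delta+\eta\delta^{-2})\leq C\eta^{1/5}.$$
Now use the left inequality of (\ref{poincare}) for $\gamma_1$ and the right one for $\gamma_0$:
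$$2\tau e^{-2\tau}|\nabla P^1_\tau\chi|^2_{\gamma_1}\leq P^0_\tau(\chi^2)-(P^0_\tau\chi)^2+C\eta^{1/5}\leq2\tau e^{2\tau}+C\eta^{1/5}.$$
With $\tau=\eta^{1/10}$, the function $P^1_\tau\chi$ is $(1+C\eta^{1/10})$-Lipschitz for $D_1$. It is within $C\eta^{1/20}$ of $\chi$, by (\ref{moment}). So $D_1(x,y)\leq1$ implies $D_0(x,y)\leq D_1(x,y)+C\eta^{1/20}$. Subdividing a geodesic gives $D_0\leq D_1+C\eta^{1/20}(1+D_1)$ everywhere. The roles of $\gamma_0$ and $\gamma_1$ can be exchanged.
\end{proof}

Now let $(M,\beta)$ be compact K\"ahler, with distance $D$. Suppose $\Ric(\beta)+\HH k\geq-\beta$, where $k$ is smooth and $\Lambda$-Lipschitz for $D$. For $0<s\leq1$, the theorem of Aubin \cite{A} and Yau \cite{Y} gives a unique smooth $u_s$ with
\begin{equation}\label{AY}
\beta_s=\beta+s\HH u_s>0,\qquad\beta_s^n=e^{u_s-k}\beta^n.
\end{equation}
It depends smoothly on $s$, and
\begin{equation}\label{ric}
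\Ric(\beta_s)=\Ric(\beta)+\HH k-\frac{\beta_s-\beta}{s}\geq-\frac{\beta_s}{s}.
\end{equation}
Let $D_s$ be the distance of $\beta_s$.

\begin{lemma}\label{lm6}
If $\Lambda\sqrt s\leq c(n)$, then
$$|u_s-k|\leq C\Lambda\sqrt s,\qquad|D_s-D|\leq C(\Lambda\sqrt s)^{1/20}(\sqrt s+D).$$
\end{lemma}
\begin{proof}
First we check that $u_s\to k$ and $\beta_s\to\beta$ uniformly as $s\to0$. In this paragraph, constants may depend on $(M,\beta,k)$. Evaluating (\ref{AY}) at the extrema of $u_s-k$ gives $u_s-k=O(s)$. Let $N=\tr_\beta\beta_s$, and let $-B\leq0$ be a lower bound for the bisectional curvature of $\beta$. The Aubin-Yau inequality and the equality in (\ref{ric}) give
$$\Delta_{\beta_s}(\log N-Bsu_s)\geq-Bn+\frac1N\Big(\frac{N-n}{s}-O(1)\Big).$$
So $N\leq n+O(s)$ at a maximum of $\log N-Bsu_s$, and hence everywhere. Since also $\beta_s^n/\beta^n=1+O(s)$, the eigenvalues of $\beta_s$ with respect to $\beta$ tend to $1$.

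Consequently, the inequality
\begin{equation}\label{boot}
D\leq2D_s+\sqrt s
\end{equation}
holds for small $s$. Suppose it holds on $(0,s_1]$, where $s_1\leq1$ and $\Lambda\sqrt{s_1}\leq c(n)$. We prove the lemma on this interval. For small $c(n)$, the conclusion implies $D\leq\frac32D_s+\frac12\sqrt s$. So (\ref{boot}) persists beyond $s_1$, and the lemma follows by continuity.

Let $\psi=\partial_s(su_s)$ and $G_s=(1-s\Delta_{\beta_s})^{-1}$. Differentiating (\ref{AY}), we find
$$\partial_s\beta_s=\HH\psi,\qquad\psi=G_su_s,\qquad s\Delta\psi=s\,\partial_su_s=\psi-u_s.$$
By (\ref{ric}), the estimates of section 2 apply to $\beta_s/s$. From (\ref{moment}) and (\ref{boot}), $|G_sk-k|\leq C\Lambda\sqrt s$. The function $w=u_s-k$ solves
$$s\,\partial_sw=(G_sw-w)+(G_sk-k).$$
The first term on the right is nonpositive at a maximum of $w$ and nonnegative at a minimum. Since $w\to0$ as $s\to0$, integration gives $\|w\|\leq C\Lambda\sqrt s$.

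It follows that $|u_s(x)-u_s(y)|\leq C\Lambda(D_s(x,y)+\sqrt s)$. By (\ref{moment}) again, $|\psi-u_s|\leq C\Lambda\sqrt s$. Thus $|\Delta\psi|\leq C\Lambda/\sqrt s$ and $|\psi(x)-\psi(y)|\leq C\Lambda(D_s(x,y)+\sqrt s)$. Write
$$\psi=e^{s\Delta}\psi-\int_0^se^{a\Delta}\Delta\psi\,da.$$
Estimate the gradient of the first term by (\ref{poincare}) and (\ref{moment}), and that of the second by (\ref{smoothing}). We obtain $|\nabla\psi|\leq C\Lambda$.

So lemma \ref{lm5} applies to $\gamma_\lambda=\frac1s\beta_{(1+\lambda)s/2}$, with $\eta=C\Lambda\sqrt s$. Using it at the parameters $2^{-j}s$, we get
$$\left|\frac{\sqrt s+D_{2^{-j}s}}{\sqrt s+D_{2^{-j-1}s}}-1\right|\leq C2^{-j/40}(\Lambda\sqrt s)^{1/20}\qquad(j\geq0).$$
Take the product over $j$ and use $D_{2^{-j}s}\to D$.
\end{proof}

\begin{prop}\label{prop3}
There is $r_0=r_0(n,\sigma)\leq\sqrt T/16$ such that for each $0<r\leq r_0$, there is a K\"ahler metric $\omega^{(r)}=\omega+\HH\phi^{(r)}$, with distance $d^{(r)}$, satisfying
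\begin{itemize}
\item[(a)] $\Ric(\omega^{(r)})\geq-r^{-2}\omega^{(r)}$ and $\frac13\omega^n\leq(\omega^{(r)})^n\leq3\omega^n$;
\item[(b)] $d^{(r)}\leq3d+\frac r{10}$ and $d\leq3d^{(r)}+\frac r{10}$;
\item[(c)] $|\phi^{(r)}(x)-\phi^{(r)}(y)|\leq r^2+r\,d(x,y)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $t=\theta^2r^2$, where $\theta=\theta(n)<1$ makes the additive errors in proposition \ref{prop1} at most $r/100$. Solve (\ref{AY}) with $\beta=\omega_t$, $k=h(t)$ and $s=r^2$. By lemma \ref{lm1} we may take $\Lambda=C\sigma(\theta r)/(\theta r)$. Then $\Lambda\sqrt s\leq C\sigma(r)$, which tends to $0$ with $r$. Put $\omega^{(r)}=\beta_s$. For small $r_0$, parts (a) and (b) follow from (\ref{vol}), (\ref{ric}), lemma \ref{lm6} and proposition \ref{prop1}.

The potential is $\phi^{(r)}=\int_0^th\,d\tau+r^2u_s$. By lemmas \ref{lm1} and \ref{lm6}, it is within $Cr^2\sigma(r)$ of $\kappa f$, for a constant $0\leq\kappa\leq2r^2$. As $\sigma(d)\leq\sigma(r)(1+d/r)$, part (c) holds for small $r_0$.
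\end{proof}

\section{Logarithmic poles and separation of points}

Proposition \ref{prop3} says nothing about distances much smaller than $r$. To reach them we use that all the metrics $\omega^{(r)}$ lie in one K\"ahler class. We say that a quasi-plurisubharmonic function $w$ has a \emph{pole} at $y'$ if $w\leq\log|z|^2+O(1)$ in holomorphic coordinates centered at $y'$.

\begin{lemma}\label{lm7}
Let $(M,\beta)$ be compact K\"ahler, with $\Ric(\beta)\geq-r^{-2}\beta$ and $\vol_\beta(B_\beta(y,r))\geq vr^{2n}$. There are $C_2,c_2>0$, depending only on $n$ and $v$, such that the following hold for all $y'$ in an open dense subset of some neighborhood of $y$.
\begin{enumerate}
\item There is a quasi-plurisubharmonic $\psi\leq0$ on $M$ that has a pole at $y'$, vanishes outside $B_\beta(y,r)$, and satisfies $\HH\psi\geq-C_2r^{-2}\beta$.
\item If $w\leq0$ is quasi-plurisubharmonic on $B_\beta(y,r)$, has a pole at $y'$, and satisfies $\HH w\geq-c_2r^{-2}\beta$, then $w\leq-c_2$ on $B_\beta(y,r/2)$.
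\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $r=1$. Constants in this proof depend on $n$ and $v$, and balls refer to $\beta$. By Bishop-Gromov and the almost volume cone theorem of Cheeger-Colding \cite{CC}, some ball at $y$ with radius in $[c,\frac14]$ satisfies, after rescaling, the hypotheses of theorem \ref{thmDL}(1). We obtain a radius $\rho\in[c,\frac14]$, a constant $c_0>0$, and a holomorphic map $F:B(y,2\rho)\to\mathbb C^N$ of generic rank $n$ with
$$F(y)=0,\qquad|F|\leq1,\qquad|F|\geq c_0\ \text{ on }B(y,\rho)\setminus B(y,\rho/4).$$
The gradient estimate \cite{CY} gives $\HH|F|^2\leq C\beta$ on $B(y,\rho)$. Let $y'\in B(y,\rho)$ be any point where $F$ is an immersion and $|F(y')|<c_0/4$. Put
$$F'=F-F(y'),\qquad\Omega=\{x\in B(y,\rho):|F'(x)|<c_0/2\}.$$
Then $\Omega\subset B(y,\rho/4)$, and $F'$ maps $\Omega$ properly to the ball of radius $c_0/2$ in $\mathbb C^N$.

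Choose a smooth $\Theta\leq0$ on $(0,\infty)$ with $\Theta(a)=\log a$ for small $a$ and $\Theta(a)=0$ for $a\geq c_0^2/8$. Let $\psi=\Theta(|F'|^2)$ on $\Omega$, and $\psi=0$ elsewhere. It is plurisubharmonic where $\Theta=\log$. On the rest of $\Omega$, $\HH\psi\geq-C\HH|F|^2$. This proves (1).

For (2), suppose $\HH w\geq-\delta\beta$. The closed positive current $\Xi=\HH w+\delta\beta$ has Lelong number at least $1$ at $y'$, normalized so that $\HH\log|z|^2$ has Lelong number $1$. The direct image $F'_*\Xi$ is closed and positive, of bidimension $(n-1,n-1)$. As $F'$ embeds a neighborhood of $y'$, its Lelong number at $0$ is also at least $1$. Lelong's monotonicity formula \cite[Chapter III]{De} gives
$$c\leq\int_\Omega\Xi\wedge(\HH|F|^2)^{n-1}\leq C\int_{B(y,1/2)}(\Delta w+n\delta)\,dV.$$
By \cite[Theorem 6.33]{CC}, there is a cut-off function with bounded Laplacian that equals $1$ on $B(y,\frac12)$ and is supported in $B(y,\frac34)$. Testing the positive measure $\Delta w+n\delta$ against it, we get
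$$c\leq C\int_{B(y,3/4)}|w|\,dV+C\delta.$$
Finally, $-w\geq0$ and $\Delta(-w)\leq n\delta$ on $B(y,1)$. The weak Harnack inequality \cite{SC} gives $\int_{B(y,3/4)}|w|\,dV\leq C(\inf_{B(y,3/4)}|w|+\delta)$. So $w\leq-c$ on $B(y,\frac12)$ once $\delta$ is small.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
Take $\tilde\omega=\omega^{(r_0)}$. Only (\ref{modulus}) remains to be proved. Constants now depend on $n,\sigma,v,L$. Fix $y\in B(p,L)$.

Let $(\omega_1,\omega_2)$ denote either $(\omega,\tilde\omega)$ or $(\tilde\omega,\omega)$, and let $B_j(r)$ be the $\omega_j$-ball of radius $r$ at $y$. For $r\leq r_0$, define $\beta_{j,r}=\omega_j+\HH\phi_{j,r}$ as follows. If $\omega_j=\omega$, take $\phi_{j,r}=\phi^{(r)}$. If $\omega_j=\tilde\omega$, take $\phi_{j,r}=0$. By proposition \ref{prop3},
\begin{equation}\label{balls}
B_j(\tfrac r{10})\subset B_{\beta_{j,r}}(y,\tfrac r2),\qquad B_{\beta_{j,r}}(y,r)\subset B_j(4r),\qquad\osc_{B_j(4r)}\phi_{j,r}\leq10r^2.
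\end{equation}
Each $\beta_{j,r}$ satisfies the hypotheses of lemma \ref{lm7} at scale $r$, with one volume constant. For $\omega^{(r)}$, this follows from (\ref{noncollapse}), since its $r$-ball at $y$ contains $B(y,r/4)$. For $\tilde\omega$, it follows from the case $r=r_0$ and Bishop-Gromov. Let $C_2\geq1$ and $c_2\leq1$ be the resulting constants.

Fix $s\leq r_0$ and put $A=C_2s^{-2}$. Write $\beta_{2,s}=\omega_1+\HH\Phi$, where $\Phi$ is $\phi^{(r_0)}$ or $\phi^{(s)}-\phi^{(r_0)}$. By proposition \ref{prop3}, $\osc_{B_1(4r_0)}\Phi\leq C_3$. Set
$$r_1=\Big(\frac{c_2}{20A}\Big)^{1/2},\qquad r_{k+1}=\frac{r_k}{40},\qquad k_0=\Big\lceil\frac{2AC_3}{c_2}\Big\rceil+1.$$
Choose $y'$ near $y$ so that lemma \ref{lm7} applies to $\beta_{2,s}$ and to the finitely many metrics $\beta_{1,r_k}$ with $k\leq k_0$.

Let $\psi$ be given by lemma \ref{lm7}(1) for $\beta_{2,s}$, and put $w=\psi+A\Phi$. Then $\HH w\geq-A\omega_1$. Hence
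$$\HH(w-A\phi_{1,r_k})\geq-A\beta_{1,r_k}\geq-c_2r_k^{-2}\beta_{1,r_k}.$$
Apply lemma \ref{lm7}(2) to $w-A\phi_{1,r_k}$ minus its supremum on $B_1(4r_k)$. By (\ref{balls}),
$$\sup_{B_1(4r_{k+1})}w\leq\sup_{B_1(4r_k)}w-c_2+10Ar_k^2\leq\sup_{B_1(4r_k)}w-\frac{c_2}2.$$
After $k_0$ steps we find that $\psi\leq AC_3-k_0c_2/2<0$ on $B_1(4r_{k_0+1})$. But $\psi$ vanishes outside $B_2(4s)$. Therefore $B_1(4r_{k_0+1})\subset B_2(4s)$. Since $r_{k_0+1}\geq e^{-C/s^2}$, and both orderings of the metrics are allowed, this proves (\ref{modulus}).
\end{proof}

\section{Examples without the Dini condition}

\begin{prop}\label{prop4}
Let $n\geq2$, and let $\sigma$ be a modulus that is not Dini. There are K\"ahler metrics $\omega_i$ on a fixed complex torus $M^n$ and functions $f_i$ such that
\begin{itemize}
\item $\Ric(\omega_i)+\HH f_i=0$, and $f_i$ has modulus $\sigma$ for the distance of $\omega_i$;
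\item all the $\omega_i$ agree on a fixed nonempty open set;
\item $(M,\omega_i)$ converges to a compact space that is not homeomorphic to any complex analytic space.
\end{itemize}
\end{prop}
\begin{proof}
Let $M=\mathbb C^n/(\mathbb Z+\sqrt{-1}\mathbb Z)^n$, with coordinates $(x+\sqrt{-1}y,w)\in\mathbb C\times\mathbb C^{n-1}$. All functions below depend only on $\xi=(y,w)$. For $a>0$, let
$$q_a(\xi)=2a^{n-1}y^2+a^{-1}|w|^2.$$
The forms $\HH q_a$ are flat K\"ahler metrics with the same volume form. A circle $\{\xi=\mathrm{const}\}$ has length $2a^{(n-1)/2}$ for $\HH q_a$. Put $\omega_0=\HH q_1$.

For $j\geq1$, let $\xi_j$ be the point with $y=0$ and $w=(10^{-j},0,\dots,0)$. Let $\Gamma_j=\{\xi=\xi_j\}$ and $\Gamma_\infty=\{\xi=0\}$. For $k\geq0$ and a small $\kappa=\kappa(n,\sigma)>0$, set
$$r_{jk}=10^{-j-k-2},\qquad a_{j0}=1,\qquad a_{j,k+1}=a_{jk}e^{-\kappa\sigma(r_{jk})}.$$
Since $\sigma$ is not Dini, $a_{jk}\to0$ as $k\to\infty$. Define
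$$q_{jk}(\xi)=q_{a_{jk}}(\xi-\xi_j),\qquad N_{jk}=\{q_{jk}\leq4r_{jk}^2\}.$$
For small $\kappa$ we have $\frac12q_{jk}\leq q_{j,k+1}\leq2q_{jk}$. Thus $N_{j,k+1}\subset\{q_{jk}<r_{jk}^2\}$ and $\bigcap_kN_{jk}=\Gamma_j$. The tubes $N_{j0}$ are disjoint. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and put
$$u_{jk}=\chi\big(q_{jk}/r_{jk}^2\big)(q_{j,k+1}-q_{jk}),\qquad\omega_i=\omega_0+\sum_{j,k\leq i}\HH u_{jk}.$$
For $j,k\leq i$, the sum telescopes to $\omega_i=\HH q_{jk}+\HH u_{jk}$ on $N_{jk}\setminus N_{j,k+1}$. On $N_{j,i+1}$ we have $\omega_i=\HH q_{j,i+1}$. Make the complex affine change of coordinates that turns $q_{jk}/r_{jk}^2$ into $q_1$. In these coordinates $u_{jk}/r_{jk}^2$ has $C^3$ norm at most $C\kappa\sigma(r_{jk})$. So $\omega_i$ is K\"ahler, and is within a factor $2$ of $\HH q_{jk}$ on $N_{jk}\setminus N_{j,k+1}$.

Let $f_i=\log(\omega_i^n/\omega_0^n)$, so that $\Ric(\omega_i)+\HH f_i=0$. Then $f_i=\sum_{j,k\leq i}f_{jk}$, where $f_{jk}$ is supported in the shell $\{r_{jk}^2\leq q_{jk}\leq4r_{jk}^2\}$ and
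$$|f_{jk}|+r_{jk}|\nabla f_{jk}|_{\omega_i}\leq C\kappa\sigma(r_{jk}).$$
As $\sigma(r)\min(1,d/r)\leq\sigma(d)$, each $f_{jk}$ has modulus $C\kappa\sigma$. The shells are disjoint, so at most two terms contribute to the difference of two values of $f_i$. Hence $f_i$ has modulus $\sigma$ when $\kappa$ is small.

We now identify the limit. Let $X$ be the compact Hausdorff space obtained from $M$ by collapsing each circle $\Gamma_j$, $1\leq j\leq\infty$, to a point. Let $d_i$ be the distance of $\omega_i$. Away from the circles, $\omega_i$ is locally independent of $i$ for large $i$. For $i\geq\max(j,k)$, a radial segment joins any point of $N_{jk}$ to $\Gamma_j$, and its length is at most $C\sum_{l\geq k}r_{jl}\leq Cr_{jk}$. The length of $\Gamma_j$ tends to $0$ as $i\to\infty$. Therefore
$$\limsup_{i\to\infty}\operatorname{diam}_{d_i}N_{jk}\leq Cr_{jk}.$$
Similarly, $\limsup_i\operatorname{diam}_{d_i}\{|\xi|<\tau\}\leq C\tau$ for small $\tau$. To see this, fix $j$ with $|\xi_j|<\tau$ and join a given point to $\Gamma_j$ by a straight segment in $\xi$. Replace the part inside each tube $N_{l0}$ by two radial segments. The total length of the new pieces is at most $C\tau$.

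By Arzel\`a-Ascoli, a subsequence of $d_i$ converges uniformly to a continuous pseudo-distance $d_\infty$, which descends to $X$. Every point of $X$ other than $[\Gamma_\infty]$ has arbitrarily small neighborhoods near whose boundary $\omega_i$ is eventually independent of $i$. So $d_\infty$ separates the points of $X$, and the Gromov-Hausdorff limit is homeomorphic to $X$.

Near $[\Gamma_j]$ with $j<\infty$, the space $X$ is a cone over $S^1\times S^{2n-2}$. Hence $H_2(X,X\setminus[\Gamma_j])\neq0$. Off the images of the circles, $X$ is a manifold of dimension $2n\geq4$, where this local homology group vanishes. So the set of points where it is nonzero is countably infinite. In a compact polyhedron this set is a union of open simplices, and so is finite or uncountable. Thus $X$ cannot be triangulated. Complex analytic spaces can be triangulated \cite{Lo}, which finishes the proof.
\end{proof}

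\section{Completion of the proof of theorem \ref{thm1}}

Proposition \ref{prop4} shows that (2) implies (1). Conversely, let $\sigma$ be Dini, and let $(M_i,\omega_i,p_i)$ be as in (2). By proposition \ref{prop2}, volumes are uniformly doubling below a fixed scale. So Gromov's compactness theorem gives a convergent subsequence. Let $M_\infty$ be the limit of any such subsequence.

Let $\tilde\omega_i$ be the metrics of theorem \ref{thm2}. They have a uniform lower Ricci bound. They are noncollapsed at $p_i$, by proposition \ref{prop3} and (\ref{noncollapse}). After passing to a further subsequence, $(M_i,\tilde\omega_i,p_i)$ converges to a space $\tilde M_\infty$. By theorem \ref{thmDL}(2), $\tilde M_\infty$ is homeomorphic to a normal complex analytic space.

Consider the identity maps $(M_i,\omega_i)\to(M_i,\tilde\omega_i)$ and their inverses. By theorem \ref{thm2}, they send bounded sets to uniformly bounded sets, and they are equicontinuous on bounded sets. By Arzel\`a-Ascoli, a subsequence converges to a pair of mutually inverse continuous maps between $M_\infty$ and $\tilde M_\infty$. Thus $M_\infty$ is homeomorphic to a normal complex analytic space, and theorem \ref{thm1} is proved. \qed

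\begin{proof}[Proof of corollary \ref{cor1}]
The limits can be triangulated \cite{Lo}, so they are locally contractible. If $\omega$ has diameter at most $D$ and volume at least $v$, then $\tilde\omega$ has diameter at most $3D+r_0$ and the same total volume. Apply theorem \ref{thmDL}(3) to $r_0^{-2}\tilde\omega$.
\end{proof}

\end{document}
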